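\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\hF}{h_{\mathcal F}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}

\title{The exact range of uniformity for integral points on the Siegel modular variety $A_2(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
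\maketitle

\begin{abstract}
Box and Le Fourn bounded by $985$ the stable Faltings height of the abelian surfaces given by $S$-integral points on $A_2(2)$ with $|S|\le 2$, over any number field. We prove the bound $8.6$ for $|S|\le 3$ and show that this range is optimal. For $|S|=4$ we obtain an effective uniform bound outside two explicit families, both of which have to be excluded. More generally, for $s\ge2$, the Zariski closure of the set of all points with $|S|\le s$ has dimension $\min(3,\lfloor s/2\rfloor-1)$. In particular, these points are dense if and only if $s\ge 8$.
\end{abstract}

\section{Introduction}

Among the methods for bounding $S$-integral points, Runge's stands out because its conclusions depend only on the size of $S$, and not on the places in $S$ or on the number field. In exchange, $S$ has to be small. Levin \cite{Lev08} extended the method to higher dimension, where it gives sufficient conditions on $|S|$ but does not say where uniformity really stops.

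The Siegel modular threefold $A_2(2)$ has served as a test case. Le Fourn \cite{LF19} obtained an explicit uniform height bound there for $|S|=1$, and Box and Le Fourn \cite{BLF20} did so for $|S|\le2$. For larger $S$ there are height bounds depending on the field and on $S$ \cite{BLF20,vK14}. Over a fixed field, Visser \cite{Vis22} proved ineffective finiteness results, which over $\Q$ allow two odd primes in $S$. In this article we find the exact thresholds.

Throughout, $(A,\lambda)$ is a principally polarised abelian surface over a number field $K$, with all its $2$-torsion defined over $K$. The set $S$ consists of the infinite places of $K$ and of the finite places where the semistable reduction of $(A,\lambda)$ is not the jacobian of a smooth curve. We write $\hF$ for the stable Faltings height, normalised as in \cite{BLF20,Paz12}. Theorem~1 of \cite{BLF20} states that $\hF(A)\le985$ if $|S|\le2$.

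\begin{theorem}\label{thmthree}
If $|S|\le3$, then
\[
\hF(A)\le 8.6,
\]
and if $|S|\le2$, then $\hF(A)\le2.3$. On the other hand, $\hF(A)$ is unbounded among the surfaces with $|S|=4$.
\end{theorem}

The failure at four places comes entirely from the curves
\begin{equation}\label{eqfamilies}
y^2=x^5+ax^3+x\qquad\text{and}\qquad y^2=x^6+ax^3+1 ,
\end{equation}
which are exactly the genus $2$ curves over $\Qb$ with a non-commutative automorphism group \cite[\S8]{Igu60}.

\begin{theorem}\label{thmfour}
There is an effectively computable absolute constant $c$ such that $\hF(A)\le c$ whenever $|S|\le4$ and the geometric automorphism group of $(A,\lambda)$ is commutative. This covers all geometrically simple $A$ with $|S|\le 4$.

Neither hypothesis can be relaxed. The height is unbounded for $|S|\le4$ in each of the two families \eqref{eqfamilies}, and it is unbounded for $|S|\le5$ outside them.
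\end{theorem}

For more places, the right question is how large the set of integral points is. Let $\Sigma_s\subset A_2(2)(\Qb)$ be the set of points given by all $K$ and all $(A,\lambda)$ with $|S|\le s$, with any level structure.

\begin{theorem}\label{thmdim}
For every $s\ge2$, the Zariski closure of $\Sigma_s$ has dimension
\[
\min\left(3,\left\lfloor s/2\right\rfloor-1\right).
\]
In particular, $\Sigma_s$ is Zariski dense in $A_2(2)$ if and only if $s\ge8$.
\end{theorem}

Restricting to fields with one infinite place gives the following complement to \cite[Corollary 2]{BLF20}.

\begin{corollary}
Consider the genus $2$ curves with rational Weierstrass points over $\Q$ and over all imaginary quadratic fields. Those with potentially good reduction outside at most four primes lie on finitely many curves in the moduli space. Those with potentially good reduction outside at most six primes lie on finitely many surfaces.
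\end{corollary}

\begin{remark}
The ranges of $|S|$ above are optimal, but we do not claim this for the constants $8.6$ and $2.3$. They cannot be lowered below $-1.46$, because of the curve $y^2=x^5+1$ over $\Q(\zeta_5)$ \cite{BMM90}. For $5\le s\le7$, our proof gives the dimension of the closure of $\Sigma_s$ but does not list its components.
\end{remark}

Box and Le Fourn record which theta constants can be small at a given place. We also record how small they are, by means of the tree spanned by the six Weierstrass points. This is enough for Theorem~\ref{thmthree}. The same trees show that the cross-ratios generate a group of rank at least $3\dim Z$ on every subvariety $Z$, which turns the other two theorems into questions about subvarieties of tori. For Theorem~\ref{thmfour} we can then quote Habegger's bounded height theorem \cite{Hab09,Hab17}. That theorem gives no information here once $|S|\ge5$, since its exceptional locus is then the whole threefold. For Theorem~\ref{thmdim} we combine Habegger's use of Ax's theorem with the method behind the Vojta--R\'emond inequality \cite{Rem05,Dil20}. Heights of different orders of magnitude are also compared, by another method, in \cite{AMZ17}.

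Section~\ref{secsetup} contains the local preliminaries and the examples showing that our ranges are sharp. Theorems~\ref{thmthree}, \ref{thmfour} and \ref{thmdim} are then proved in Sections~\ref{secthree}, \ref{secfour} and \ref{secdim} respectively.

\section{Setup in terms of Weierstrass points}\label{secsetup}

In this section, we translate the problem into one about six points on a line. Absolute values extend the usual ones on $\Q$, and $w_v=[K_v:\Q_v]/[K:\Q]$. Note that $[K:\Q]\le2|S|$, so Northcott's theorem applies to $\Sigma_s$.

\subsection{Theta coordinates and cross-ratios}

Let $M\subset A_2(2)$ be the complement of the divisor of products of elliptic curves. It is the moduli space of six distinct ordered points on $\P^1$. If $S$ is finite, then $(A,\lambda)$ gives a point $P\in M(K)$, and is geometrically the jacobian of a curve $C$ branched over $a_1,\dots,a_6\in\P^1(K)$. A finite place lies outside $S$ exactly when $C$ has potentially good reduction there \cite[\S1 and \S2.5]{BLF20}. For an odd place, this means that all cross-ratios of the $a_i$ are units \cite[\S2]{Vis22}.

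Let $E$ be the set of the ten splittings of $\{1,\dots,6\}$ into two triples. We name a splitting by the triple containing $1$. For $m\in E$, let $x_m$ be the product of the six differences $a_i-a_j$ with $i<j$ in the same triple of $m$, omitting any factor that involves $\infty$. By Thomae's formula \cite[IIIa, \S8]{Mum84}, the $x_m$ are proportional, up to signs, to the fourth powers of the even theta constants. So the Weil height $h(P)$ of $(x_m)\in\P^9$ is the height $h(\psi(P))$ of \cite{BLF20}.

Normalising the six points as $\infty,0,1,\lambda_1,\lambda_2,\lambda_3$, we denote by $z_1,\dots,z_9$ the cross-ratios $\lambda_i$, $1-\lambda_i$ and $1-\lambda_i/\lambda_j$ ($i<j$). They embed $M$ as a closed subvariety of $\Gm^9$, and are multiplicatively independent modulo constants. Up to sign, every cross-ratio and every $x_m/x_{m'}$ is a monomial in them.

\subsection{Trees}

Take $a_6=\infty$. An ultrametric distance $\rho$ on $\{1,\dots,5\}$, such as $|a_i-a_j|_v$ for a non-archimedean $v$, defines a tree of balls with six leaves. The lengths of its inner edges are logarithms of ratios of radii. We define the \emph{tree vector} $T\in\R^E$ by replacing each $|a_i-a_j|$ with $\rho_{ij}$ in $-\log|x_m|$, and adding a constant so that $\min T=0$.

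Up to constants, an edge of length $a$ cutting off two leaves contributes $a$ at the four splittings that keep these leaves together. An edge of length $d$ cutting off three leaves contributes $2d$ at the corresponding splitting. After renumbering, the inner edges cut off $12$, $34$, $56$, $123$ and have lengths $a,b,c,d\ge0$ with $bd=0$. Then $T$ vanishes on the four splittings fixed by $(12)(34)(56)$. On the three pairs $\{123,124\}$, $\{125,126\}$, $\{134,156\}$ exchanged by this involution, its values are
\begin{equation}\label{eqtree}
(a+c+2d,\ a+c),\qquad(a+b,\ a+b),\qquad(b+c,\ b+c).
\end{equation}

The set $E$ can be identified with the set of Sylow $3$-subgroups of $\mathfrak S_6$. An outer automorphism of $\mathfrak S_6$ therefore relabels $E$ in such a way that the products of three disjoint transpositions act as transpositions. We call the new labels \emph{dual}. In dual labels, let $G_{ij}$ be the set of the four splittings keeping $i$ and $j$ together; these are the G\"opel quadruples. Two different sets $G_{ij}$ share one or two elements. We read off the following from \eqref{eqtree}.

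\begin{lemma}\label{lemtree}
In dual labels, every tree vector $T$ admits a transposition $(ij)$ with the following properties.
\begin{itemize}
\item[$(a)$] $T\ge0$, and $T=0$ on $G_{ij}$.
\item[$(b)$] The minima of $T$ on the three pairs exchanged by $(ij)$ satisfy the triangle inequalities.
\item[$(c)$] If $T$ is not constant on one of these pairs, then it is constant on each of the other two, and its minimum on the first pair is the sum of these two constants.
\end{itemize}
\end{lemma}

\subsection{Places above 2}

The next lemma sharpens the factor $|2|^6$ used in \cite{BLF20}. The tree in its proof is that of ordinary reduction, see \cite{DM23}.

\begin{lemma}\label{lemtwo}
Let $u$ be a cross-ratio or a quotient $x_m/x_{m'}$. If $v\mid2$ and $v\notin S$, then $|16|_v\le|u(P)|_v\le|16|_v^{-1}$.
\end{lemma}

\begin{proof}
Let $g,f$ be binary forms of degrees $3$ and $6$ with indeterminate coefficients, and let $F=g^2+4f$. Then $\delta=2^{-12}\operatorname{disc}F$ has integer coefficients. A curve with good reduction has an integral equation $y^2+gy=f$ with $\delta$ a unit \cite{Liu96}. As we may replace $u$ by $1/u$, it suffices to prove that $16u$, computed from the roots of $F$ in any order, is integral over the ring $R$ generated by $1/\delta$ and the coefficients of $g$ and $f$.

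Since $R$ is normal, we can check this above each prime of height one. At a prime other than $(2)$, the roots stay distinct and $u$ is a unit. Modulo $2$, the roots reduce in pairs to the three roots of $g$. These are distinct and conjugate, so the tree has three inner edges of the same length. From $|\operatorname{disc}F|=|2|^{12}$ we see that this length is $\log4$. Hence $|u|\le|16|^{-1}$, by \eqref{eqtree} for $x_m/x_{m'}$, and because the inner vertices are at distance at most $\log16$ for a cross-ratio.
\end{proof}

\subsection{Comparison with the Faltings height}

Most of the constant $985$ comes from the general comparison in \cite{Paz12}. For jacobians of genus $2$ a direct argument loses much less.

\begin{proposition}\label{propfaltings}
For every $P\in M(\Qb)$, we have $\hF(A)\le\frac12h(P)+\log\frac4{3\pi}$.
\end{proposition}

\begin{proof}
We extend the base field freely, and in particular assume that $C$ is semistable. Write $C$ as $y^2=F(x)=\prod\ell_i(x)$ with $\deg \ell_i\le1$, and compute the $x_m$ with $\det(\ell_i,\ell_j)$ in place of $a_i-a_j$. Put
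\[
\omega=\frac{dx}y\wedge\frac{x\,dx}y,\qquad\mu_v=\|\omega\|_v^2\max_m|x_m|_v .
\]
Here the norm comes from the N\'eron model if $v$ is finite, and $\|\omega\|_v^2=(2\pi)^{-2}\int_{A(\C)}|\omega\wedge\overline\omega|$ if $v$ is infinite. The number $\mu_v$ does not depend on the equation, and
\[
2\hF(A)=h(P)-\sum_vw_v\log\mu_v .
\]
It is thus enough to show that $\mu_v\ge9\pi^2$ at infinite places and $\mu_v\ge|16|_v$ at finite places.

Let $v$ be infinite, and let $(\Omega,\Omega\tau)$ be the period matrix of $dx/y$, $x\,dx/y$. We take $\tau$ Siegel reduced, so that $\det\operatorname{Im}\tau\ge9/16$. We have $\|\omega\|_v^2=\pi^{-2}|\det\Omega|^2\det\operatorname{Im}\tau$, and Thomae's formula reads $|\theta_m(\tau)|^4=(2\pi)^{-4}|\det\Omega|^2|x_m|$. Therefore
\[
\mu_v=16\pi^2\det(\operatorname{Im}\tau)\max_m|\theta_m(\tau)|^4 .
\]
By the duplication formula $\theta_{0,b}(2\tau)^2=\frac14\sum_{c\in(\Z/2)^2}\theta_{0,c}(\tau)\theta_{0,b+c}(\tau)$, the sequence $\max_b|\theta_{0,b}(2^k\tau)|$ is non-increasing. Its limit is $1$, so $\mu_v\ge9\pi^2$.

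Let $v$ be finite. Suppose that $F$ has integral coefficients and that $g(x)\,dx/y$ is a N\'eron differential. It is then a section of the dualising sheaf on a regular model of $C$ mapping to $\P^1$ over the valuation ring. So the trace $2g\,dx$ of $y\cdot g\,dx/y$ is regular on the affine line, which means that $2g$ has integral coefficients.

If $d=0$ in \eqref{eqtree}, choose the coordinate so that the unit disc is the central vertex of the tree, and take the $\ell_i$ primitive. Then $|x_{135}|=1$ and $\|\omega\|\ge|4|$, as required.

If $d>0$, choose the coordinate so that the edge cutting off $123$ is an annulus $|\varpi|<|x|<1$. Take $\ell_i=x-a_i$ for $i\le3$ and $\ell_i=1-x/a_i$ for $i\ge4$. Then $|x_{135}|=|\varpi|$, and both $F(x)$ and $\varpi^{-3}F(\varpi x)$ are integral. Applying the observation above to these two equations, we see that a N\'eron differential $(\alpha x+\beta)\,dx/y$ satisfies $|2\alpha|\le1$ and $|2\beta|\le|\varpi|^{1/2}$. Hence $\|\omega\|^2\ge|16/\varpi|$.
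\end{proof}

\subsection{Families with few bad places}\label{subsecfamilies}

We use a variant of the construction of fields with prescribed units in \cite{ABC56}.

\begin{lemma}\label{lemfields}
Let $f_1,\dots,f_r\in\Z[t]$ be distinct monic polynomials, each linear or quadratic without real roots, and let $f$ be their product. For $k$ large and prime to $\deg f$, let $t_k$ be a root of $f-2^{-k}$. Then $\Q(t_k)$ has $r$ infinite places and one place above $2$, and the $f_i(t_k)$ are units at all other places.
\end{lemma}

\begin{proof}
The $2$-adic Newton polygon of $f-2^{-k}$ has the single slope $k/\deg f$, so this polynomial is irreducible over $\Q_2$. As $f$ is separable, $f-2^{-k}$ has as many real roots as $f$ for large $k$. At an odd place, the $f_i(t_k)$ are integral and their product is a unit.
\end{proof}

In the table below, $b\ne c$ are powers of $2$, both at least $2$. In each row, every difference of two of $0,1,\lambda_1,\lambda_2,\lambda_3$ is a monomial in $-1$, $2$ and the listed polynomials. Setting $t=t_k$ therefore gives infinitely many points of $\Sigma_s$ on the curve in that row.
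\[
\begin{array}{c|l|l|c}
&(\lambda_1,\lambda_2,\lambda_3)&f_1,\dots,f_r&s\\\hline
1&(-1,\ t,\ -t)&t,\ t-1,\ t+1&4\\
2&(t,\ 1/(1-t),\ 1-1/t)&t,\ t-1,\ t^2-t+1&4\\
3&(-1,\ t,\ t^2)&t,\ t-1,\ t+1,\ t^2+1&5\\
4&(t,\ 1-c/t,\ t-c)&t,\ t-1,\ t-c,\ t-c-1,\ t^2-t+c&6\\
5&(t,\ 1-c/t,\ -b/t)&t,\ t-1,\ t-c,\ t+b,\ t+b-c,&8\\
&&\qquad t^2+b,\ t^2-t+c&
\end{array}
\]
We call \emph{exceptional} the curves in rows 1 and 2 and their images under $\mathfrak S_6$. In row 1 the six points are the fixed points and two further orbits of an involution. In row 2 they form two orbits of a transformation of order $3$. So the exceptional curves parametrise the two families \eqref{eqfamilies}.

\section{Runge's method with three places}\label{secthree}

Three G\"opel quadruples can have empty intersection, and this is why the argument of \cite{BLF20} stops at two places. We show that a sum of three tree vectors still cannot be large and nearly constant. Define the local heights
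\[
h_v(m)=\log\frac{\max_{m'}|x_{m'}|_v}{|x_m|_v},\qquad\text{so that}\quad\sum_vw_vh_v(m)=h(P)\quad\text{for every }m\in E .
\]
At a finite place, $h_v$ is a tree vector. For $e\in\R^E$ we write $\osc e=\max e-\min e$.

\subsection{Estimates on tree vectors}

\begin{lemma}\label{lemarch}
If $v$ is infinite, there is a tree vector $T_v$ with $\osc(h_v-T_v)\le\log32$.
\end{lemma}

\begin{proof}
Take $a_6=\infty$ and a spanning tree of minimal length on $a_1,\dots,a_5\in\C$. Let $n_{ij}$ be the number of edges on its path from $a_i$ to $a_j$, and let $\rho_{ij}$ be the length of the longest of these edges. Then $\rho$ is ultrametric. Minimality and the triangle inequality give $\rho_{ij}\le|a_i-a_j|\le n_{ij}\rho_{ij}$. Passing from $\rho$ to the true distances thus multiplies each $|x_m|$ by a factor between $1$ and $n_{ij}n_{jk}n_{ik}n_{ll'}$, where $\{i,j,k,l,l'\}=\{1,\dots,5\}$. There are three trees on five vertices: the star, the fork and the path. The maxima of this product on them are $8$, $18$ and $32$ respectively.
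\end{proof}

\begin{proposition}\label{propthree}
If $T=T_1+T_2+T_3$ is a sum of three tree vectors, then $\max T\ge\frac32\min T$.
\end{proposition}

\begin{proof}
Put $\mu=\min T$ and suppose that $\max T<\frac32\mu$, so that $\mu>0$. We use dual labels, and view the three transpositions given by Lemma~\ref{lemtree} as the edges of a graph. By $(a)$, this graph is not contained in a union of two disjoint triangles. So it is a perfect matching, a star or a path, with three edges. The pairs exchanged by the relevant transpositions are as follows.
\[
\begin{array}{c|ccc}
(12)&\{134,156\}&\{135,146\}&\{136,145\}\\
(13)&\{124,156\}&\{125,146\}&\{126,145\}\\
(14)&\{123,156\}&\{125,136\}&\{126,135\}\\
(23)&\{124,134\}&\{125,135\}&\{126,136\}\\
(34)&\{123,124\}&\{135,145\}&\{136,146\}\\
(56)&\{125,126\}&\{135,136\}&\{145,146\}
\end{array}
\]
If $m$ occurs in the row of $T_i$ and in neither of the other two rows in use, then $T_i(m)\ge\mu$.

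\emph{The matching $(12),(34),(56)$.} Each $T_i$ is at least $\mu$ on its first pair. By $(b)$, its sum over $135,136,145,146$ is at least $2\mu$. Hence $4\max T\ge6\mu$, a contradiction.

\emph{The star $(12),(13),(14)$.} The values $T_1(134)$, $T_2(124)$, $T_3(123)$ are at least $\mu$. At least two of the $T_i(156)$ are less than $\mu$, and by symmetry we may assume that this holds for $i=2,3$. For these $i$, $(c)$ gives $T_i(156)=T_i(125)+T_i(126)$. As $T_1$ vanishes at $125$ and $126$, we get $T(156)\ge T(125)+T(126)\ge2\mu$, a contradiction.

\emph{The path $(12),(23),(34)$.} Here $T_2\ge\mu$ at $125$ and $126$, hence also at $135$ and $136$ by $(c)$. So $T_1$ and $T_3$ are less than $\mu/2$ at $135$ and $136$. By $(b)$, each of them has a minimum less than $\mu$ on its first pair. Since $T_1(156)\ge\mu$ and $T_3(123)\ge\mu$, neither is constant on that pair. Now $(c)$ gives $T(145)=T_1(136)+T_3(135)<\mu$, a contradiction.
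\end{proof}

\subsection{Proof of Theorem \ref{thmthree}}

Let $|S|\le3$. Take $T_v$ from Lemma~\ref{lemarch} for infinite $v$. Put $T_v=h_v$ for finite $v\in S$, and $T_v=0$ for $v\notin S$. Let $e_v=h_v-T_v$. Then $\osc e_v$ is at most $\log32$ at infinite places, at most $\log16$ above $2$ by Lemma~\ref{lemtwo}, and $0$ elsewhere. Also $\max e_v\le\osc e_v$, because $e_v\le0$ where $h_v$ vanishes. With $T=\sum w_vT_v$ and $e=\sum w_ve_v$, we obtain
\[
T(m)+e(m)=h(P)\ \text{ for all }m,\qquad\max e\le9\log2,\qquad\osc e\le9\log2 .
\]
By Proposition~\ref{propthree}, $\min T\le2\osc T=2\osc e$. Hence $h(P)\le27\log2$. If $|S|\le2$, then $\min T=0$ because any two sets $G_{ij}$ meet, and $h(P)\le9\log2$. Proposition~\ref{propfaltings} now gives $\hF(A)<8.51$ and $\hF(A)<2.27$ respectively.

Finally, $\Sigma_4$ is infinite by \S\ref{subsecfamilies}. On an infinite set of points of bounded degree $h$ is unbounded, and so is $\hF$ by \cite[Corollary 1.3]{Paz12}.\qed

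\section{Four places and the exceptional curves}\label{secfour}

For an irreducible subvariety $Z$ of a torus, let the \emph{rank} $r(Z)$ be the dimension of the smallest translate of a subtorus containing $Z$. For $Z\subset M$, this is the dimension of the $\Q$-vector space $\Gamma$ spanned by the cross-ratios in $(\C(Z)^*/\C^*)\otimes\Q$. The exceptional curves have rank $3$. In this section, we show that they are the only curves of rank at most $3$, and deduce Theorem~\ref{thmfour}.

\subsection{Determining the subvarieties of small rank}

\begin{proposition}\label{proprank}
Every irreducible curve $Z\subset M$ with $r(Z)\le3$ is exceptional.
\end{proposition}

\begin{proof}
A \emph{cusp} is a point $p$ of the smooth projective model of $Z$ at which some cross-ratio has a zero or a pole. The valuation $\ord_p$ defines a tree, and its kernel $\Gamma_p\subset\Gamma$ has dimension at most $2$. For non-constant $t,u\in\C(Z)$, the identity $d\log u/d\log(1-u)=1-1/u$ shows that
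\begin{equation}\label{eqfield}
\text{if $u$ and $1-u$ have non-zero powers in $\C(t)$, then $u\in\C(t)$.}
\end{equation}

\emph{Case 1: some cross-ratio is constant.} Write the points as $\infty,0,1,c,t,u$ with $c$ constant and $t$ non-constant. Then $t$, $t-1$, $t-c$ form a basis of $\Gamma$. The function $u$ is non-constant, since otherwise $t-u$ would be independent of this basis. By \eqref{eqfield} and symmetry, $u=\sigma(t)$ for a M\"obius transformation $\sigma\ne1$.

The zeros and poles of $u$, $u-1$, $u-c$, $u-t$ lie in $\{\infty,0,1,c\}$. So $\sigma$ permutes this set and has no fixed point outside it. Being of finite order, $\sigma$ has two fixed points, and it must exchange the other two points of the set. A change of coordinate gives the configuration $\infty,0,\pm1,\pm t$ of row 1.

\emph{Case 2: no cross-ratio is constant, and the tree at some cusp $p$ has a vertex with at least four branches.} If $t$ is the cross-ratio of four points in different branches, then $t(p)\ne0,1,\infty$, so $t$ and $1-t$ form a basis of $\Gamma_p$. By \eqref{eqfield}, any two such cross-ratios differ by an element of the group $\mathfrak S_3$ of M\"obius transformations preserving $\{0,1,\infty\}$.

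If there were five branches, we would have points $\infty,0,1,t,\sigma(t)$ with $\sigma(t)-t\in\Gamma_p$. This is impossible, as every $\sigma\in\mathfrak S_3$ has a fixed point outside $\{0,1,\infty\}$. So there are four branches.

Suppose that they are $\{\infty\},\{0\},\{1\},\{t,u,u'\}$. Then $t,u,u'$ lie in one orbit of the stabiliser of $t(p)$ in $\mathfrak S_3$. This stabiliser has order at most $3$, and we obtain row 2.

Otherwise the branches are $\{\infty\},\{0\},\{1,u'\},\{t,u\}$. Then $t$, $u$, $t/u'$, $u/u'$ lie in one orbit of that stabiliser, which is one of
\[
\{t,1/t\},\qquad\{t,1-t\},\qquad\{t,t/(t-1)\},\qquad\{t,1/(1-t),1-1/t\}.
\]
In each of these sets, a product of two elements determines its factors up to order. From $t\cdot(u/u')=u\cdot(t/u')$ we get $t=u$ or $u'=1$, which is absurd.

\emph{Case 3: the tree at every cusp $p$ is trivalent.} The distance between two of its four inner vertices equals $\ord_pu$ for some cross-ratio $u$. Then $1-u\in\Gamma_p$, and $\log(1-u)$ vanishes at $p$ to exactly this order. Power series of different orders are linearly independent, so at most two distances occur. This forces $a=b=c>0$ and $d=0$ in \eqref{eqtree}. Modulo constants, each tree vector is therefore a negative multiple of the indicator function of some $G_{ij}$.

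These classes in $\R^E/\R$ depend linearly on $\ord_p\colon\Gamma\to\Q$. So they span a space of dimension at most $3$, and their sum over all cusps is zero. On the other hand, after subtracting their means, the indicator functions have scalar products $|G_{ij}\cap G_{kl}|-8/5$. This is $12/5$ on the diagonal, and $-3/5$ or $2/5$ off it. By diagonal dominance, any four of them are linearly independent. Hence at most three sets $G_{ij}$ occur, and the sum cannot be zero. So this case does not arise.
\end{proof}

\begin{corollary}\label{corrank}
Every irreducible subvariety $Z\subset M$ satisfies $r(Z)\ge3\dim Z$.
\end{corollary}

\begin{proof}
We know this for curves and for $M$. If $Z$ is a surface, choose a cross-ratio $u$ that is non-constant on $Z$. Both $u$ and $1-u$ are constant on the components of its fibres, so these components have rank at most $r(Z)-2$. There are infinitely many of them, so one is not exceptional and has rank at least $4$.
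\end{proof}

\subsection{Proof of Theorem \ref{thmfour}}

We use the following result of Habegger \cite[Theorem 11]{Hab17}. Let $X\subset\Gm^N$ be an irreducible closed subvariety over $\Qb$, and let $Q\in X(\Qb)$ lie in an algebraic subgroup of dimension at most $q$. Suppose that $Q$ lies on no irreducible $Z\subset X$ with $\dim Z\ge1$ and $r(Z)<\dim Z+q$. Then the height of $Q$ is at most $(2\deg X)^{c(N)}(1+h(X))$, with $c(N)$ explicit.

Let $|S|\le4$, and let $P$ lie on no exceptional curve. By Lemma~\ref{lemtwo},
\begin{equation}\label{eqalmost}
\sum_{v\notin S}w_v\bigl|\log|z_i(P)|_v\bigr|\le\log16\qquad(1\le i\le9).
\end{equation}
By the product formula, $(w_v\log|z_i(P)|_v)_{v\in S}$ is within $\ell^1$-distance $\log16$ of the hyperplane of vectors with sum zero. The image of $\mathcal O_{K,S}^*\otimes\Q$ is dense in this hyperplane. So there is a root $Q_i$ of an $S$-unit with $h(Q_i/z_i(P))\le3$.

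Since $\mathcal O_{K,S}^*$ has rank at most $3$, the point $Q=(Q_i)$ lies in an algebraic subgroup of dimension at most $3$. It also lies on the translate $X=QP^{-1}M$, which has the same degree as $M$ and effectively bounded height. By Proposition~\ref{proprank} and Corollary~\ref{corrank}, the only $Z\subset M$ with $\dim Z\ge1$ and $r(Z)<\dim Z+3$ are the exceptional curves. Habegger's theorem with $q=3$ thus bounds the height of $Q$ effectively. This bounds $h(P)$, and then $\hF(A)$ by Proposition~\ref{propfaltings}.

The last assertions follow from rows 1, 2 and 3 of the table. The curve in row 3 has rank $4$, so it meets the exceptional curves in finitely many points.\qed

\section{Degeneracy for up to seven places}\label{secdim}

In this section, we prove Theorem~\ref{thmdim} by comparing Corollary~\ref{corrank} with the following inequality.

\begin{proposition}\label{propdense}
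Let $Z\subset M$ be irreducible of positive dimension. If $Z\cap\Sigma_s$ is Zariski dense in $Z$, then $s\ge r(Z)-\dim Z+2$.
\end{proposition}

The difficulty is that the heights of different cross-ratios can grow at different rates, for instance when one Weierstrass point moves much faster than the others. We treat each rate of growth as a separate factor in a product of varieties.

\subsection{Tools on products of varieties}

In the next two lemmas, $Y_j$ is an irreducible subvariety of dimension $n_j$ of a complex torus $G_j$ with character group $\Lambda_j$, for $1\le j\le\ell$. We put $Y=\prod Y_j$, $G=\prod G_j$, $\Lambda=\bigoplus\Lambda_j$ and $n=\sum n_j$. Tangent spaces of $Y$ are viewed inside $\Lie G$, and $Y/G'$ denotes the image of $Y$ in $G/G'$.

\begin{lemma}\label{lemax}
Let $\varphi$ be a linear map on $\Lie G$, of rank $\rho$ on the general tangent space of $Y$. There is a subtorus $G'=\prod G_j'$ such that
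\[
\dim\varphi(\Lie G')+\dim(Y/G')\le\rho .
\]
\end{lemma}

\begin{proof}
First let $\ell=1$. Take a very general $y\in Y$. The level set $\mathcal L$ of $\varphi\circ\log$ on $Y$ through $y$ is a germ of manifold of dimension $n-\rho$. Let $yG'$ be the smallest translate of a subtorus containing it. The logarithms of coordinates on $yG'$ are $\Q$-linearly independent modulo constants on $\mathcal L$. By Ax's theorem \cite[Theorem 3]{Ax71}, these logarithms and their exponentials generate a field of transcendence degree at least $\dim G'+\dim\mathcal L$.

The logarithms contribute at most $\dim G'-\dim\varphi(\Lie G')$, since $\varphi\circ\log$ is constant on $\mathcal L$. The exponentials contribute at most $\dim_y(Y\cap yG')$. This equals $n-\dim(Y/G')$, because $y$ is very general and there are only countably many subtori. The inequality follows.

For $\ell>1$, let $V$ be the tangent space of $Y'=\prod_{j\ge2}Y_j$ at a very general point. The first case, applied to $Y_1$ and to $\varphi$ modulo $\varphi(V)$, gives $G_1'$ with
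\[
\dim\bigl(\varphi(\Lie G_1')+\varphi(V)\bigr)+\dim(Y_1/G_1')\le\rho .
\]
By countability again, $\varphi$ modulo $\varphi(\Lie G_1')$ has its general rank on $V$. We conclude by induction, applied to $Y'$ and this map.
\end{proof}

\begin{lemma}\label{lemcorner}
Let $u_1,\dots,u_n\in\Lambda_\R$ satisfy $d\log u_1\wedge\dots\wedge d\log u_n\ne0$ on $Y$. Then there are homomorphisms $\nu_j\colon\Lambda_j\to\Z^{n_j}$ with the following properties, where $\nu=\bigoplus\nu_j$.
\begin{itemize}
\item[$(a)$] The vectors $\nu(u_1),\dots,\nu(u_n)$ span $\R^n$.
\item[$(b)$] In suitable local coordinates $\xi_j$ at a point of a smooth model of $Y_j$, each $\chi\in\Lambda_j$ is a unit times $\xi_j^{\nu_j(\chi)}$.
\end{itemize}
Property $(b)$ implies that characters with distinct images under $\nu$ are linearly independent on $Y$.
\end{lemma}

\begin{proof}
Compactify the smooth locus of each $Y_j$ by a simple normal crossings divisor, and take the product. Our form is logarithmic and non-zero, so its class in $H^n(Y^{\mathrm{sm}},\C)$ is non-zero \cite[3.2.13--14]{Del71}. This class comes from $H^n(G)$, which is pure of weight $2n$. By strictness \cite[2.3.5]{Del71}, it is non-zero in the graded piece of weight $2n$. Hence its iterated residue is non-zero at some point where $n$ boundary components meet. Let $\nu$ record the orders of vanishing along these components. Then $(b)$ holds, and the residue is $\pm\det(\nu(u_i))$, which gives $(a)$. For the last assertion, consider the terms of lowest total degree in the $\xi_j$.
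\end{proof}

Let $t_j$ be a block of $n_j$ variables, and let $d_1,\dots,d_\ell$ be positive integers. The \emph{weight} of a monomial $t^\alpha$ is $\sum_j|\alpha_j|/d_j$. The \emph{index} of a function at a point is the least weight occurring in its Taylor series there. We need this consequence of Faltings' product theorem.

\begin{theorem}[\cite{Fal91,Eve95,Rem01}]\label{thmproduct}
Given $n_1,\dots,n_\ell$ and $\varepsilon>0$, there is a constant $c$ with the following property. Assume $d_j\ge c\,d_{j+1}$ for $j<\ell$, and $d_\ell\ge c$. Let $F\ne0$ be a polynomial over $\Qb$ of degree at most $d_j$ in $t_j$, with index at least $\varepsilon$ at an algebraic point $(\tau_1,\dots,\tau_\ell)$. Then some $\tau_j$ is a zero of a polynomial $g\ne0$ with $\deg g\le c$ and $d_jh(g)\le c\,(h(F)+d_1)$.
\end{theorem}

Here the height of a polynomial is the projective height of its coefficients. The cited results give a proper subvariety through $\tau_j$ with such bounds, and its Chow form provides $g$. The case $\ell=1$ follows from the case $\ell=2$ by adding an unused variable with $d_2=1$, and giving it a value of very large height.

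\subsection{Proof of Proposition \ref{propdense}}

Let $N=r(Z)$, and let $\Lambda\simeq\Z^N$ be generated by $N$ of the $z_i$ that are independent modulo constants on $Z$. Choose a sequence of points of $Z\cap\Sigma_s$ that eventually leaves every proper closed subset of $Z$. We write $P$ for its general term, and suppress the index $k$ of this and of all other sequences. By Northcott's theorem, $h(\chi(P))\to\infty$ for every non-trivial $\chi\in\Lambda$.

Fix a non-principal ultrafilter on the indices. Limits, the symbols $O$, $o$, $\asymp$ and the words ``almost all'' refer to it. The ultrapower $\K$ of $\Qb$ is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$. For a sequence $H\to\infty$, the elements of height $o(H)$ form an algebraically closed subfield $\K_H\supset\Qb$.

\medskip\noindent\textbf{Step 1: separating the rates of growth.}
As the sequence $H$ varies, the sets $\{\chi:h(\chi(P))=O(H)\}$ form a chain of saturated subgroups of $\Lambda$. Splitting this chain, we get $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_\ell$ and sequences $H_j$ such that
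\[
H_1\to\infty,\qquad H_j=o(H_{j+1}),\qquad h(\chi(P))\asymp H_j\ \text{ for all non-trivial }\chi\in\Lambda_j .
\]
Let $G_j$ be the torus with character group $\Lambda_j$, and let $P_j\in G_j(\K)$ be the image of $P$. Let $Y_j$ be the smallest subvariety of $G_j$ defined over $\K_{H_j}$ and containing $P_j$. It is irreducible, of some dimension $n_j\ge1$. The points $P_1,\dots,P_{j-1}$ are defined over $\K_{H_j}$, so additivity of transcendence degrees gives $n=\sum n_j\le\dim Z$.

Define a seminorm on $\Lambda_\R$ by
\[
\|(u_1,\dots,u_\ell)\|=\lim\sum_vw_v\Bigl|\sum_j\frac{\log|u_j(P)|_v}{H_j}\Bigr|,
\]
where $\log|\chi(P)|_v$ is extended linearly in $\chi$. Let $U$ be its kernel. We claim that $\dim U\ge N-s+1$. For each $k$, impose that the inner sum vanishes at all places of $S$ but one. This defines a subspace of dimension at least $N-s+1$. On its unit ball the whole sum is $O(1/H_1)$, by \eqref{eqalmost} and the product formula. The sums are uniformly Lipschitz in $u$, so limits of orthonormal vectors in these subspaces lie in $U$. This proves the claim.

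It now suffices to show that $\dim U<n$. Suppose instead that
\begin{equation}\label{eqabsurd}
\dim U\ge n .
\end{equation}

\medskip\noindent\textbf{Step 2: reduction to a non-degenerate case.}
We may replace the $\Lambda_j$ by saturated subgroups $\Lambda_j'$, not all zero, discarding those that are zero. With $\Lambda'=\bigoplus\Lambda_j'$, this replaces $U$ by $U\cap\Lambda'_\R$, and each $Y_j$ by the closure of its projection. We choose the total rank as small as possible subject to \eqref{eqabsurd}.

Let $\varphi\colon\Lie G\to\operatorname{Hom}(U,\C)$ be the restriction map. Let $\rho$ be its general rank on $Y=\prod Y_j$, viewed over $\K\simeq\C$. If $\rho<n$, take $G'$ from Lemma~\ref{lemax} and let $\Lambda'$ be the character group of $G/G'$. Then $\Lambda'\ne\Lambda$, since $\dim(Y/G')<n$. Moreover
\[
\dim(U\cap\Lambda'_\R)=\dim U-\dim\varphi(\Lie G')>\dim(Y/G'),
\]
so $\Lambda'\ne0$. This contradicts minimality, and hence $\rho=n$.

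Lemma~\ref{lemcorner} now provides $\nu=\bigoplus\nu_j$ with $\nu(U)=\R^n$. Choose a block $t_j$ of characters forming a transcendence basis of $\K_{H_j}(Y_j)$, and a basis of this field over $\K_{H_j}(t_j)$. Fix a finite generating set of $\Lambda_j$, stable under inversion. There is a non-zero $q_j\in\K_{H_j}[t_j]$ such that, for each generator $\chi$, multiplication by $q_j\chi$ has a matrix with entries in $\K_{H_j}[t_j]$.

These data, and those of Lemma~\ref{lemcorner}$(b)$, are described by finitely many polynomials. By \L o\'s's theorem they specialise, for almost all $k$, to data over $\Qb$ with the same degrees, the same $\nu$ and the same properties. We work with these from now on. The $q_j$ and the matrices have coefficients of height $o(H_j)$. As $P_j$ is a generic point of $Y_j$, the functions $t_j-t_j(P)$ are local coordinates at $P_j$.

\medskip\noindent\textbf{Step 3: an auxiliary identity.}
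For each $k$, choose a number field containing all the data. Choose a sequence $L$ so large that $H_\ell$ and the logarithm of the absolute discriminant of this field are $o(L)$. Put
\[
d_j=\lfloor L/H_j\rfloor,\qquad\Delta=\prod_jd_j^{n_j}.
\]
Then $d_\ell\to\infty$, $d_j/d_{j+1}\to\infty$ and $d_1=o(L)$. Let $\mathbf d$ denote multiplication of the $j$th block by $d_j$, both on $\Lambda_\R$ and on $\R^n$. It commutes with $\nu$.

Fix a linear section $\sigma\colon\R^n\to U$ of $\nu$, and a large constant $\kappa$. For each of the $\Delta$ vectors $b\in\prod_j\{1,\dots,d_j\}^{n_j}$, let $\chi_b$ be a point of $\Lambda$ nearest to $\kappa\,\mathbf d\,\sigma(\mathbf d^{-1}b)$. Then $\nu(\chi_b)-\kappa b$ is bounded independently of $\kappa$. So the $\nu(\chi_b)$ are distinct, and the $\chi_b$ are linearly independent on $Y$. The $j$th block of $\chi_b$ has size $O(d_j)$. The vectors $\sigma(\mathbf d^{-1}b)$ are bounded combinations of $n$ fixed vectors of seminorm zero, and rounding costs $O(H_\ell)$. Therefore
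\begin{equation}\label{eqsmall}
\sum_vw_v\max_b\bigl|\log|\chi_b(P)|_v\bigr|=o(L).
\end{equation}

Let $J$ be a fixed integer, and let $\zeta$ be the $\lfloor d_1/J\rfloor$th power of a fixed non-trivial element of $\Lambda_1$. Thus
\begin{equation}\label{eqlarge}
h(\zeta(P))\asymp L .
\end{equation}
We look for an identity on $Y$ of the form
\begin{equation}\label{eqaux}
\sum_{i=0}^{J-1}f_i\,\zeta^i=0,\qquad f_i=\sum_bc_{ib}\,\chi_b .
\end{equation}
There is a product $q$ of powers $q_j^{O(d_j)}$ such that multiplication by each $q\chi_b\zeta^i$ on $\Qb(Y)$ has a polynomial matrix in the tensor product of our bases. Its entries have degree $O(d_j)$ in $t_j$, with implied constants independent of $J$. These matrices are products of $O(d_j)$ of the factors from Step 2 for each $j$. So all their coefficients together have height $\sum_jd_j\,o(H_j)=o(L)$.

Hence \eqref{eqaux} amounts to $O(\Delta)$ linear equations in $J\Delta$ unknowns. Fix $J$ so that there are at least twice as many unknowns as equations. Siegel's lemma \cite[\S2.9]{BG06} gives a non-zero solution $(c_{ib})$ of height $o(L)$. At least one $f_i$ is non-zero on $Y$.

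\medskip\noindent\textbf{Step 4: differentiating at $P$.}
Take $f_i\ne0$, and let $F$ be the determinant of multiplication by $qf_i$. It is a non-zero polynomial of degree $O(d_j)$ in $t_j$ and of height $o(L)$. Its index at $t(P)$ is $o(1)$. Otherwise Theorem~\ref{thmproduct}, applied with a fixed multiple of the $d_j$, would give a non-zero polynomial of bounded degree and height $o(H_j)$ vanishing at some $t_j(P)$. This is impossible, because $t_j(P)$ is algebraically independent over $\K_{H_j}$. By Cayley--Hamilton, $f_i$ divides $F$ in the local ring at $P$. So $f_i$ also has index $o(1)$.

Let $f_{i,\alpha}$ be the Taylor coefficients of the $f_i$ at $P$. Choose $\alpha$ of least weight such that the $f_{i,\alpha}$ are not all zero. Then $|\alpha_j|=o(d_j)$ for each $j$, and \eqref{eqaux} gives
\begin{equation}\label{eqroot}
\sum_if_{i,\alpha}\,\zeta(P)^i=0 .
\end{equation}

We bound these coefficients by Eisenstein's argument. For a generator $\chi$ of $\Lambda_j$, write $\chi/\chi(P)=1+\eta$ and $\tau=t_j-t_j(P)$. By genericity, $\chi(P)$ is a simple root of the minimal polynomial of $\chi$ specialised at $t_j(P)$. So this polynomial gives an equation $\eta=g(\tau,\eta)$. Here $g$ has bounded degree and coefficients of height $O(H_j)$, and it contains neither a constant term nor the monomial $\eta$.

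If $\beta\ge1$ bounds the $v$-adic size of these coefficients, then rescaling $\tau$ by $\beta^2$ and $\eta$ by $\beta$ makes them all at most $1$. Solving recursively, with a fixed majorant series at infinite places, we find numbers $B_{j,v}\ge1$ with $\sum_vw_v\log B_{j,v}=O(H_j)$ such that the coefficient of each $\tau^\gamma$ in $1+\eta$ is at most $B_{j,v}^{|\gamma|}$ at $v$.

Now $\chi_b/\chi_b(P)$ is a product of $O(d_j)$ such series for each $j$. Its coefficient with exponent $\alpha$ is therefore at most $\prod_jB_{j,v}^{|\alpha_j|}$, up to a factor $e^{O(d_1)}$ at infinite places. Together with \eqref{eqsmall} and the bound for $(c_{ib})$, this shows that the projective height of $(f_{i,\alpha})_i$ is
\[
o(L)+O\Bigl(\sum_j|\alpha_j|H_j\Bigr)+O(d_1)=o(L).
\]
The height of a root of a non-zero polynomial exceeds the projective height of its coefficients by at most $\log2$. So \eqref{eqroot} gives $h(\zeta(P))=o(L)$, contradicting \eqref{eqlarge}.\qed

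\subsection{Proof of Theorem \ref{thmdim}}

Let $Z$ be a component of positive dimension of the closure of $\Sigma_s$ in $M$. Proposition~\ref{propdense} and Corollary~\ref{corrank} give
\[
s\ge r(Z)-\dim Z+2\ge2\dim Z+2,
\]
which is the required upper bound.

For the lower bound, note that the sets $\Sigma_s$ increase with $s$. The set $\Sigma_2$ contains the point given by $y^2=x^5-x$ over $\Q(i)$. By the table in \S\ref{subsecfamilies}, the closure of $\Sigma_4$ contains a curve. The closure of $\Sigma_6$ contains the infinitely many curves of row 4, so it has dimension at least $2$. Finally, the closure of $\Sigma_8$ contains the curves of row 5 for a Zariski dense set of pairs $(b,c)$. The map $(t,b,c)\mapsto(t,\,1-c/t,\,-b/t)$ is birational, so $\Sigma_8$ is dense in $M$.\qed

\end{document}
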